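\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\Tc}{\mathcal{T}^{\mathrm{cut}}}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\eq}[1]{Eq.~\eqref{eq:#1}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Gc}{\Gamma_{\mathrm{cusp}}}
\newcommand{\nn}{\nonumber}
\allowdisplaybreaks

\begin{document}

\title{Resummation for Jet Vetoes with General Rapidity Weighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth rapidity-dependent jet vetoes have been resummed to NNLL$'$, but only for weights that fall like $e^{-|y|}$, and only up to an unfactorized remainder of $\ord{R^2}$. We derive an exact identity that reduces a veto of any shape to the leading-jet distribution of the ordinary $p_T$ veto and a connected two-jet correlator. For color-singlet production, with the usual neglect of Glauber exchange, it gives an all-order factorization formula with no remainder at finite jet radius $R$. The formula covers every weight of bounded logarithmic slope that decreases away from central rapidities. We calculate the new one-loop collinear and two-loop soft kernels in closed form. Combined with known results for the $p_T$ veto, they give NNLL accuracy for all such weights and N$^3$LL accuracy for slowly varying ones, such as $f(y)=(1+y^2)^{-1/2}$. For the variables $\Tau_B^{\rm jet}$ and $\Tau_C^{\rm jet}$ we relate the soft anomalous dimension to the rapidity anomalous dimension of the $p_T$ veto at all orders. This fixes it at three loops up to an $R$-independent constant and terms that vanish as $R\to0$, which we do not calculate.
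\end{abstract}

\maketitle

\section{Introduction}

A veto on additional jets is a basic tool for isolating color-singlet production at the LHC. Its simplest form is a fixed cut on the jet transverse momentum $p_{Tj}$. Forward jets of low $p_{Tj}$ are hard to separate from pile-up, so it is useful to let the cut rise with the jet rapidity $y_j$. Gangal, Stahlhofen, and Tackmann~\cite{GST}, building on Ref.~\cite{TWZ}, proposed to cut on
\begin{equation}
\Tau_{fj}=p_{Tj}\,f(y_j)\,.
\end{equation}
They factorized the 0-jet cross section for $f=e^{-|y|}$ ($\Tau_B^{\rm jet}$) and $f=1/(2\cosh y)$ ($\Tau_C^{\rm jet}$), and resummed it at NLL$'$. The two-loop beam and soft functions~\cite{GGST} have since raised the accuracy to NNLL$'+$NNLO for Higgs~\cite{GGTV} and Drell-Yan~\cite{CGG} production. Sharp rapidity cuts and steps were treated separately in Ref.~\cite{MPT}.

Three limitations remain. First, the factorization requires $f\to e^{-|y|}$ at large $|y|$. Second, it holds up to a term $\sigma^{\rm Rsub}=\ord{R^2}$ from the clustering of independent emissions. At two loops this term can be absorbed into the beam and soft functions~\cite{GGST}, but its all-order structure is unknown, and current predictions add it separately~\cite{GGTV,CGG}. Third, no rapidity-dependent veto has reached N$^3$LL. The fixed $p_T$ veto~\cite{BMSZ,BN,BNR,STWZ} did so recently, when its three-loop rapidity anomalous dimension was calculated~\cite{Abreu3,AbreuH}.

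In this paper, we show how to carry results for the fixed veto over to a rapidity-dependent one. The main result is the factorization formula in \eq{master}, which removes the first two limitations. It gives NNLL accuracy for general weights and N$^3$LL accuracy for slowly varying weights, including weights that vanish at large rapidity. For $\Tau_{B,C}^{\rm jet}$ we fall short of complete N$^3$LL accuracy. We reduce the missing three-loop anomalous dimension to known quantities and one new term, and calculate only the part of that term which grows as $R\to0$.

Several ideas we use are established. Differentiating the probability that a region contains no points is standard for point processes~\cite{LP}, and leading-jet and inclusive distributions were related in Refs.~\cite{SW,NRS}. The expansion in correlated clusters follows non-Abelian exponentiation~\cite{NAE} as it is used in Refs.~\cite{BMSZ,Abreu3}. Two-loop relations between virtuality-like and $p_T$-like anomalous dimensions were studied in Refs.~\cite{BRT,BMM}. Our treatment of $\ln R$ terms follows Ref.~\cite{DDSS}. To our knowledge, the identity in \eq{identity} and the general resummation based on it are new.

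In Sec.~\ref{sec:variables} we define the vetoes and derive the identity. Factorization and resummation are discussed in Sec.~\ref{sec:theory}, and Sec.~\ref{sec:results} gives the results for $\Tau_{B,C}^{\rm jet}$. We conclude in Sec.~\ref{sec:conclusions}. The integrals are collected in the appendices.

\section{Jet-Veto Variables}
\label{sec:variables}

We consider a color singlet of mass $Q$ and rapidity $Y$, and measure all rapidities relative to $Y$. Jets are defined by a generalized-$k_T$ algorithm with four-momentum recombination and fixed $R<\pi$. With $\ell_j=\ln p_{Tj}$ in some fixed unit, the veto $\Tau_{fj}<\Tc$ reads
\begin{equation}
\ell_j<u(y_j)\quad\text{for all jets},\qquad u(y)=\ln\Tc-\ln f(y)\,.
\end{equation}
We call $u$ the veto profile. A constant profile $u\equiv t$ is the ordinary ``flat'' veto at $p_T=e^t$.

We assume that $|u'|\le A$ for some fixed $A$, that $u$ takes its minimum $t_0$ at some $y_0=\ord1$, and that it is monotonic on each side of $y_0$. This includes all four variables of Ref.~\cite{GST}, whose lab-frame versions have $y_0=-Y$.

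Let $\df\sigma$ be the cross section at fixed $Q$ and $Y$. Write $\theta_j=\theta[u(y_j)-\ell_j]$ and $\delta_j(y,\ell)=\delta(y-y_j)\delta(\ell-\ell_j)$. The 0-jet cross section, and those with one or two tagged jets that are exempt from the veto, are
\begin{align}
\sigma[u]&=\int\!\df\sigma\prod_j\theta_j\,,\qquad
\sigma_1[u](y,\ell)=\int\!\df\sigma\sum_j\delta_j(y,\ell)\prod_{k\ne j}\theta_k\,,\nn\\
\sigma_2[u](y,\ell;y',\ell')&=\int\!\df\sigma\sum_{j\ne k}\delta_j(y,\ell)\,\delta_k(y',\ell')\prod_{n\ne j,k}\theta_n\,.
\end{align}
From them we form the jet density and the connected two-jet correlator,
\begin{equation}
\rho[u]=\frac{\sigma_1[u]}{\sigma[u]}\,,\qquad
\chi[u](y,\ell;y',\ell')=\frac{\sigma_2[u](y,\ell;y',\ell')}{\sigma[u]}-\rho[u](y,\ell)\,\rho[u](y',\ell')\,.
\end{equation}
In particular, $\sigma[t]\,\rho[t](y,t)$ is the distribution of the leading jet in rapidity and $\ln p_T$.

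For $s\le t$, let $u_{st}=\max[s,\min(u,t)]$ be the profile clamped to the interval $[s,t]$. Then, exactly,
\begin{align}
\ln\frac{\sigma[u]}{\sigma[t_0]}&=\int_{t_0}^\infty\!\df t\int_{u(y)>t}\!\!\df y\;\rho[t](y,t)-G[u]\,,\label{eq:identity}\\
G[u]&=\int_{t_0}^\infty\!\df t\int_{t_0}^t\!\df s\int_{u(y)>t}\!\!\df y\int_{u(y')<s}\!\!\df y'\;\chi[u_{st}](y,t;y',s)\,.\label{eq:G}
\end{align}

To prove this, apply the product rule to the $\theta_j$. At fixed $(y,\ell)$ it gives
\begin{equation}
\delta\ln\sigma[u]=\int\!\df y\,\delta u(y)\,\rho[u](y,u(y))\,,\qquad
\delta\rho[u](y,\ell)=\int\!\df y'\,\delta u(y')\,\chi[u](y,\ell;y',u(y'))\,.
\label{eq:var}
\end{equation}
The profiles $u_{t_0t}=\min(u,t)$ interpolate between $t_0$ and $u$ as $t$ increases, and $\partial_tu_{t_0t}=\theta(u>t)$. Hence
\begin{equation}
\ln\frac{\sigma[u]}{\sigma[t_0]}=\int_{t_0}^\infty\!\df t\int_{u(y)>t}\!\!\df y\;\rho[u_{t_0t}](y,t)\,.
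\label{eq:step1}
\end{equation}
At fixed $t$, the profiles $u_{st}$ interpolate between $u_{t_0t}$ and the constant $t$, and $\partial_su_{st}=\theta(u<s)$. The second relation in \eq{var} therefore gives
\begin{equation}
\rho[t](y,t)-\rho[u_{t_0t}](y,t)=\int_{t_0}^t\!\df s\int_{u(y')<s}\!\!\df y'\;\chi[u_{st}](y,t;y',s)\,.
\end{equation}
Inserting this into \eq{step1} yields \eq{identity}.

No factorization has been used so far. The first term in \eq{identity} involves only flat vetoes. In the second, the clamped profile varies by
\begin{equation}
t-s\le u(y)-u(y')\le A\,|y-y'|\,.
\label{eq:ts}
\end{equation}
If jets are correlated only over short distances in rapidity, both terms therefore involve a single transverse-momentum scale at each $t$, however much $u$ varies overall.

\section{Theory predictions for color-singlet production}
\label{sec:theory}

\subsection{Factorization}

We work at leading power and treat each Born channel separately, with color charge $C_i=C_F$ or $C_A$. We use $a_s=\alpha_s/(4\pi)$ and $Y_t=\ln Q-t$. We take two standard properties as given.

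The first is the factorization of the flat veto at finite $R$~\cite{BNR,AbreuB,AbreuH},
\begin{align}
\sigma[t]&=\sigma_B\,H(Q,\mu)\,\hat B_a(t,\mu)\,\hat B_b(t,\mu)\,e^{-2Y_tF(t,\mu)}\,,\label{eq:flat}\\
F(t,\mu)&=2\int_{e^t}^\mu\frac{\df\mu'}{\mu'}\,\Gc[\alpha_s(\mu')]-\frac12\gamma_\nu[\alpha_s(e^t),R]\,.
\end{align}
Here $\sigma_B$ is the Born factor, $H$ is the hard function, and $\gamma_\nu=\sum_{n\ge2}a_s^n\gamma_\nu^{(n)}$ is the rapidity anomalous dimension of Ref.~\cite{Abreu3}. Each $\hat B_{a,b}$ is a beam function at rapidity scale $\nu=Q$, times the square root of the soft function at $\nu=e^t$. It depends on $R$ and on $x_{a,b}=Qe^{\pm Y}/E_{\rm cm}$, but not otherwise on $Q$. We treat $\ln x_{a,b}$ as $\ord1$.

The second is the coherence of the squared amplitudes, which also underlies \eq{flat}. Consider a final state whose transverse momenta are at most of order $e^t\ll Q$, with a rapidity gap of width $\delta$ inside $|y|<Y_t$. Its squared amplitude, including loops and divided by the one without emissions, is a product of one factor for each side of the gap. The corrections are of order $e^{-\delta}$, up to logarithms of momentum ratios. Each factor reduces to emission from two lightlike Wilson lines when the light-cone momenta of its partons are much smaller than $Q$.

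Glauber exchange can violate these properties from relative $\ord{\alpha_s^4}$ on~\cite{Glauber}. We neglect it, as do Refs.~\cite{GST,GGTV,CGG,AbreuH}. All statements below, including those on logarithmic accuracy, refer to the factorizable cross section.

Define the rapidities $y_a>0>y_b$ at which a jet on the veto boundary has a light-cone momentum equal to $Q$,
\begin{equation}
u(y_a)+y_a=u(y_b)-y_b=\ln Q\,,\qquad t_{a,b}=u(y_{a,b})\,,\qquad\mu_{a,b}=e^{t_{a,b}}\,.
\end{equation}
Both $y_a$ and $-y_b$ are of order $L=\ln Q-t_0\gg1$. Let $\bar u$ equal $u$ on $[y_b,y_a]$ and be continued as a constant on each side. To all orders in $\alpha_s$, up to positive powers of $e^{-L}$ at each order, we find
\begin{equation}
\sigma[u]=\sigma_B\,H(Q,\mu)\,\hat B_a(t_a,\mu)\,\hat B_b(t_b,\mu)\,
\exp\biggl\{-\int_{y_b}^{y_a}\!\df y\,F(u(y),\mu)-G^W[\bar u]+\Delta_a+\Delta_b\biggr\}\,.
\label{eq:master}
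\end{equation}
The functional $G^W$ is \eq{G} with $\chi$ replaced by its Wilson-line value $\chi^W$. It starts at $\ord{\alpha_s^2}$ and is independent of the parton distributions. The term $\Delta_a$, given in \eq{Delta}, starts at $\ord{\alpha_s}$. It depends only on beam $a$ and on the profile near $y_a$, and likewise for $\Delta_b$. The rest of this subsection derives \eq{master}.

\subsubsection{Locality in rapidity}

The rapidity of a sum of momenta lies between the rapidities of the summands. Two pseudojets with $\Delta R>R$ have $d_{ij}>\min(d_{iB},d_{jB})$ and are never merged. Partons on opposite sides of a gap wider than $R$ are therefore clustered independently. Since the veto is a product over jets, it factorizes exactly across such a gap.

Let $W_n$ be the normalized $n$-parton squared amplitude times the measurement function. Define its connected parts $W_n^c$ by writing $W_n$ as the sum, over all partitions of the partons, of products of $W^c$. Order by order in dimensional regularization, $\ln\sigma$ is the no-emission term plus $\sum_n\int W_n^c/n!$.

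A connected part vanishes whenever the weights factorize across a gap. At relative order $\alpha_s^n$ there are at most $n$ partons. A configuration spanning a length $\eta$ of the range $|y|<Y_t$ thus contains a gap of at least $\eta/(n-1)$, and its connected part is exponentially small in $\eta$. Independent gluons that end up in one jet form one of these short-ranged configurations and need no separate treatment.

The functions $\rho$ and $\chi$ are the first and second derivatives of $\ln\sigma$ with respect to a weight assigned to each jet. They are therefore sums over connected configurations containing the tagged jets. In \eq{identity} no real radiation far above $e^t$ passes the veto, and the hard virtual corrections cancel in the ratios. Radiation far below the threshold is summed inclusively and leaves only the parton distributions. Hence $\rho$ and $\chi$ have expansions in $\alpha_s(e^t)$, with parton distributions at that scale and no logarithms of $Q$. This has two consequences.

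First, a leading jet far from $\pm Y_t$ is connected only to Wilson-line radiation, which is boost invariant. A jet near one end is connected only to that beam. Thus
\begin{equation}
\rho[t](y,t)=\bar\rho(t)\,\theta(|y|<Y_t)+r_a(t,y-Y_t)+r_b(t,-y-Y_t)\,.
\label{eq:plateau}
\end{equation}
The argument $\lambda=y-Y_t$ of $r_a$ equals $\ln(k^-/Q)$, where $k^-$ is the large light-cone momentum of the jet, up to a bounded jet-mass term. So $r_a$ falls exponentially as $\lambda\to-\infty$ and vanishes for $\lambda>\ln(1/x_a)$.

Second, on the integration domain of \eq{G} the $\ord{\alpha_s^n}$ term of $\chi$ obeys
\begin{equation}
|\chi^{(n)}|\le{\rm const}\times\alpha_s^n\,e^{-\kappa|y-y'|}\,,\qquad\kappa>0\,.
\label{eq:decay}
\end{equation}
The constants may depend on $n$, $R$, and $A$. Powers of $t-s$ have been absorbed using \eq{ts}, and there is no collinear singularity at fixed $R$. Moreover, $\chi-\chi^W$ is exponentially small in the distance of the jets from the ends $\pm Y_t$.

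\subsubsection{Integration of the identity}

For a flat veto, \eq{var} gives $\partial_t\ln\sigma[t]=\int\df y\,\rho[t](y,t)$. Inserting Eqs.~\eqref{eq:flat} and \eqref{eq:plateau}, we have
\begin{equation}
-2Y_t\,\partial_tF+2F+\partial_t\ln(\hat B_a\hat B_b)=2Y_t\,\bar\rho+\int\!\df\lambda\,(r_a+r_b)\,.
\end{equation}
Since $Q$, $x_a$, and $x_b$ can be varied independently, it follows that
\begin{equation}
\bar\rho(t)=-\partial_tF\,,\qquad\int\!\df\lambda\,r_{a,b}(t,\lambda)=\partial_t\ln\hat B_{a,b}+F\,.
\label{eq:sumrule}
\end{equation}
An $x$-independent shift between the two beams is excluded by reflection symmetry, combined with charge conjugation for a $q\bar q$ channel.

Now consider the part $y>y_0$ of the first term in \eq{identity}, where $r_b$ is a power correction. We suppress the argument $\mu$. The plateau contributes for $t_0<t<\min[u(y),\ln Q-y]$. Splitting the $y$ integral at $y_a$ gives
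\begin{equation}
-\int_{y_0}^{y_a}\!\df y\,F(u(y))-\int_{t_0}^{t_a}\!\df t\,F(t)+(Y_{t_0}-y_0)F(t_0)\,.
\label{eq:part1}
\end{equation}

For the $r_a$ term, set $u=t_0$ for $y<y_0$ and let $t_\lambda$ be the unique solution of
\begin{equation}
u(\ln Q-t_\lambda+\lambda)=t_\lambda\,.
\end{equation}
At fixed $\lambda$ the condition $u(y)>t$ is equivalent to $t<t_\lambda$, and $t_\lambda=t_a$ at $\lambda=0$. Using \eq{sumrule}, this term is
\begin{equation}
\int\!\df\lambda\int_{t_0}^{t_\lambda}\!\df t\;r_a
=\ln\frac{\hat B_a(t_a)}{\hat B_a(t_0)}+\int_{t_0}^{t_a}\!\df t\,F(t)+\int\!\df\lambda\int_{t_a}^{t_\lambda}\!\df t\;r_a\,.
\label{eq:part2}
\end{equation}
The $t$ integrals of $F$ cancel between Eqs.~\eqref{eq:part1} and \eqref{eq:part2}. The part $y<y_0$ is the mirror image. When we add $\ln\sigma[t_0]$ from \eq{flat}, the terms with $F(t_0)$ and $\hat B_{a,b}(t_0)$ cancel as well.

Finally, $\chi[u_{st}]$ and $\chi^W[\bar u_{st}]$ agree away from the ends. Beyond the ends the physical integrand vanishes kinematically. The Wilson-line integrand falls off there by \eq{decay}, because $\bar u$ is constant. So $G[u]=G^W[\bar u]+\delta G_a+\delta G_b$, where each $\delta G_{a,b}=\ord{\alpha_s^2}$ is localized at one end. This establishes \eq{master}, with
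\begin{equation}
\Delta_a=\int\!\df\lambda\int_{t_a}^{t_\lambda}\!\df t\;r_a(t,\lambda)-\delta G_a\,.
\label{eq:Delta}
\end{equation}
We have not expanded in $R$ at any step.

\subsection{Resummation}

The terms $G^W$ and $\Delta_{a,b}$ are built from physical ratios and do not depend on $\mu$. With the noncusp hard anomalous dimension $\gamma_H$ of Ref.~\cite{GST}, the $\mu$ independence of \eq{flat} gives
\begin{equation}
\frac{\df\ln H}{\df\ln\mu}=2\Gc\ln\frac{Q^2}{\mu^2}+2\gamma_H\,,\qquad
\frac{\df\ln\hat B_{a,b}(t_{a,b},\mu)}{\df\ln\mu}=2\Gc\ln\frac{\mu}{\mu_{a,b}}-\gamma_H\,.
\label{eq:RGE}
\end{equation}
Since $y_a-y_b=\ln[Q^2/(\mu_a\mu_b)]$, \eq{master} is also independent of $\mu$. All large logarithms are resummed by taking $\mu\sim Q$ and evolving $\hat B_{a,b}$ from $\mu_{a,b}$ with \eq{RGE}.

\subsubsection{Profile-dependent ingredients}

At one loop, $r_a$ is the collinear emission probability minus the plateau $\bar\rho=8C_ia_s$. With $z=1/(1+e^\lambda)$, so that $|\df z|/z=(1-z)\,\df\lambda$, we obtain
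\begin{equation}
\Delta_a=\frac{\alpha_s(\mu_a)}{\pi}\int\!\df\lambda\,(t_\lambda-t_a)\biggl[\sum_j(1-z)\hat P_{ij}(z)\frac{f_j(x_a/z,\mu_a)}{f_i(x_a,\mu_a)}-2C_i\,\theta(-\lambda)\biggr]+\ord{\alpha_s^2}\,.
\label{eq:Delta1}
\end{equation}
Here $\hat P_{ij}$ are the unregularized splitting functions including color factors. The parton distributions $f_j$ vanish for $z<x_a$.

At lowest order, $\chi^W=64C_ia_s^2\,w(\eta,\omega)$ depends only on $\eta=|y-y'|$ and $\omega=t-s$. The $s$ and $t$ integrals in \eq{G} then give
\begin{align}
G^W[\bar u]&=32C_i\int\!\df y\,\df y'\;a_s^2\bigl(e^{\bar u(y)}\bigr)\,K\bigl(|y-y'|,|\bar u(y)-\bar u(y')|\bigr)+\ord{\alpha_s^3}\,,\label{eq:G2}\\
K(\eta,U)&=\int_0^U\!\df\omega\,(U-\omega)\,w(\eta,\omega)\,.\nn
\end{align}
The kernel $K$ is calculated in App.~\ref{app:kernel}, with its exact $R$ dependence. The result is \eq{K}.

\subsubsection{Logarithmic accuracy}

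We count $\alpha_sL\sim1$. At NNLL the neglected terms in $\ln\sigma$ must be $\ord{\alpha_s^2}$, and at N$^3$LL they must be $\ord{\alpha_s^3}$.

The flat-veto ingredients of \eq{master} are known to N$^3$LL. They are the two-loop soft and beam functions~\cite{AbreuS,AbreuB,Bell}, the three-loop $\gamma_\nu$~\cite{Abreu3}, the four-loop $\Gc$~\cite{HKM}, and the hard ingredients listed in Ref.~\cite{AbreuH}. It remains to bound the terms omitted in Eqs.~\eqref{eq:Delta1} and \eqref{eq:G2}. For this we define
\begin{equation}
\mathcal D=\int_{y_b}^{y_a}\!\df y\,u'(y)^2\,,\qquad
\varepsilon=\int\!\df y\,|u'(y)|\bigl(e^{-\kappa|y-y_a|}+e^{-\kappa|y-y_b|}\bigr)\,,
\end{equation}
where $\kappa>0$ is below the decay rates of $r_{a,b}$ and $\chi$ at the order considered.

At fixed $y$ and $y'$, the region of $s$ and $t$ in \eq{G} has area $[\bar u(y)-\bar u(y')]^2/2$. By the Cauchy-Schwarz inequality, this is at most $\frac12|y-y'|\,\bigl|\int_{y'}^y\bar u'^2\bigr|$. Together with \eq{decay}, this shows that the $n$-loop term of $G^W$ is $\ord{\alpha_s^n\mathcal D}$.

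Monotonicity gives $|t_\lambda-t_a|\le|u(y_a+\lambda)-u(y_a)|$ on the branch $y>y_0$. The exponential falloff of $r_a$ then bounds the first term of \eq{Delta} by $\ord{\alpha_s^n\varepsilon}$ at $n$ loops. The term $\delta G_a$ is quadratic in the variation of $u$ near $y_a$ and obeys the same bound. The total error from using Eqs.~\eqref{eq:Delta1} and \eqref{eq:G2} is therefore
\begin{equation}
\delta\ln\sigma=\ord{\alpha_s^3\,\mathcal D}+\ord{\alpha_s^2\,\varepsilon}\,.
\label{eq:error}
\end{equation}

Every profile in our class has $\mathcal D=\ord L$ and $\varepsilon=\ord1$, so the result is always accurate to NNLL. This includes $f=e^{-m|y|}$ for any fixed slope $m>0$. If
\begin{equation}
\mathcal D=\ord1\qquad\text{and}\qquad\varepsilon=\ord{1/L}\,,
\label{eq:slow}
\end{equation}
the result is accurate to N$^3$LL, with all ingredients known.

An example is $f=(1+y^2)^{-1/2}$. It has $u'=y/(1+y^2)$, so $\mathcal D<\pi/2$ and $\varepsilon=\ord{1/L}$, while the veto becomes arbitrarily loose at large rapidity. Any fixed positive power of this weight also satisfies \eq{slow}. So does any smooth transition at fixed rapidity between a tight central cut and a looser forward cut.

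If such a transition lies within $\ord1$ of $y_{a,b}$, then $\varepsilon=\ord1$, and N$^3$LL also requires the two-loop $\Delta_{a,b}$. By \eq{Delta} this is an integral over the NLO one-jet and LO two-jet distributions, which we have not evaluated.

\section{Results}
\label{sec:results}

We now apply \eq{master} to the variables of Ref.~\cite{GST}.

\subsection{Soft function and anomalous dimension}

For a linear profile of slope $m$, boost invariance makes the $t$ integrand of $G^W$ depend on $t$ only through the coupling. We write it as $g(m,\alpha_s(e^t))/m$, with
\begin{equation}
g(m,\alpha_s)=a_s^2\,g_2(m,R)+a_s^3\,g_3(m,R)+\dots\,,\qquad
g_2(m,R)=64C_i\int_0^\infty\!\df\eta\,K(\eta,m\eta)\,.
\label{eq:g}
\end{equation}

For $\Tau_B^{\rm jet}$ we have $u=\ln\Tc+|y|$ and $\mu_a^2=\mu_b^2=Q\Tc$. The $t$ integrand of $G^W$ equals $2g(1,\alpha_s(e^t))$ up to terms localized at $t=t_0$ and at $t=t_a$. We denote the integral of the first of these by $k(\alpha_s(\Tc))=a_s^2k_2+\dots$, with $k_2$ given in \eq{k2}.

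Splitting the $t$ integrals at $t=\ln\mu$ brings \eq{master} into the form $\sigma_B\,H\,B_a\,B_b\,S^B$. The beam functions depend on $Q$ and $\Tc$ only through $Q\Tc$, and
\begin{equation}
\ln S^B(\Tc,\mu)=-2\int_{\ln\Tc}^{\ln\mu}\!\df t\,\bigl[F(t,\mu)+g(1,\alpha_s(e^t))\bigr]-k(\alpha_s(\Tc))+Z(\alpha_s(\mu))\,.
\label{eq:SB}
\end{equation}
The function $Z$ fixes the renormalization scheme and cancels against the beam functions. This is the factorization formula of Ref.~\cite{GST} without the term $\sigma^{\rm Rsub}$. It extends to all orders the two-loop observation of Ref.~\cite{GGST} that the independent-emission terms can be absorbed. The lab-frame variable gives $\mu_{a,b}^2=Q\Tc e^{\pm Y}$, again as in Ref.~\cite{GST}.

Differentiating \eq{SB} gives $\df\ln S^B/\df\ln\mu=4\Gc\ln(\Tc/\mu)+\gamma_S$. We eliminate $Z$ by evaluating \eq{SB} at $\mu=\Tc$. With $\beta(\alpha_s)=\df\alpha_s/\df\ln\mu$, the result is the all-order relation
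\begin{equation}
\gamma_S(\alpha_s,R)=\gamma_\nu(\alpha_s,R)-2g(1,\alpha_s)+\beta(\alpha_s)\frac{\df}{\df\alpha_s}\Bigl[\ln S^B\big|_{\mu=\Tc}+k(\alpha_s)\Bigr]\,.
\label{eq:gamma}
\end{equation}

Any weight with $f\,e^{|y|}\to1$ exponentially fast has the same ends as $\Tau_B^{\rm jet}$, and hence the same beam functions and $\gamma_S$. Its soft function is
\begin{equation}
\ln\frac{S^f}{S^B}=-\int\!\df y\,\bigl[F(u_f,\mu)-F(u_B,\mu)\bigr]-\bigl(G^W[u_f]-G^W[u_B]\bigr)\,,
\label{eq:Sf}
\end{equation}
where the difference of the $G^W$ is taken under the integral. With \eq{G2}, this extends NNLL$'$ accuracy from $\Tau_{B,C}^{\rm jet}$ to all such weights.\footnote{The two-loop functions of Ref.~\cite{GGST} use the jet transverse mass in place of $p_{Tj}$. Our derivation holds equally for $\ell_j=\ln m_{Tj}$. The kernel $K$ is unchanged, and $\gamma_\nu^{(2)}$ shifts by the $\ord{R^2}$ term in \eq{mT}.}

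\subsection{Checks at one and two loops}

For $\Tau_B^{\rm jet}$ we have $t_\lambda-t_a=\frac12\ln[(1-z)/z]$. Equation~\eqref{eq:Delta1} then gives the logarithmic terms of the one-loop kernels in Ref.~\cite{GST}, including their plus distribution. The remaining terms there are those of the flat veto.

For $\Tau_C^{\rm jet}$, the one-loop term of \eq{Sf} is
\begin{equation}
8C_ia_s\int\!\df y\,\ln\bigl(1+e^{-2|y|}\bigr)=\frac{\alpha_sC_i}{\pi}\,\frac{\pi^2}{6}\,.
\end{equation}
This is the difference between the two soft functions of Ref.~\cite{GST}.

At two loops, App.~\ref{app:slope} gives
\begin{align}
g_2(1,R)&=64C_i\Bigl[C_A\Bigl(\tau_g-\frac{19R^2}{512}\Bigr)+T_Fn_f\Bigl(\tau_q-\frac{R^2}{256}\Bigr)+\ord{R^4}\Bigr]-2C_i^2R^4\,,\label{eq:g2}\\
\tau_g&=\frac{5\zeta_3}{32}-\frac{11\pi^2}{288}+\frac{\ln2}{48}+\frac{11}{24}\ln^22\,,\qquad
\tau_q=\frac{\pi^2}{72}-\frac{\ln2}{24}-\frac16\ln^22\,.\nn
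\end{align}
The independent-emission term $-2C_i^2R^4$ is exact.

The flat veto has $\gamma_\nu^{(2)}=-2d_2+64C_i\,h(R)$, where $d_2$ is the two-loop anomaly coefficient of transverse-momentum resummation and~\cite{BNR}
\begin{align}
h(R)&=C_A\Bigl(c_L^A\ln R-\frac{805}{216}+\frac{11\pi^2}{72}+\frac{35}{18}\ln2+\frac{11}{6}\ln^22+\frac{\zeta_3}{2}\Bigr)\nn\\
&\quad+T_Fn_f\Bigl(c_L^f\ln R+\frac{157}{108}-\frac{\pi^2}{18}-\frac89\ln2-\frac23\ln^22\Bigr)+\ord{R^2}\,,\nn\\
c_L^A&=\frac{131}{72}-\frac{\pi^2}{6}-\frac{11}{6}\ln2\,,\qquad c_L^f=-\frac{23}{36}+\frac23\ln2\,.
\end{align}
In the $\overline{\rm MS}$ scheme $\ln S^B|_{\mu=\Tc}=a_s\,\pi^2C_i/3+a_s^2s_2+\dots$. With $\gamma_S=\sum_na_s^{n+1}\gamma_{Sn}$, \eq{gamma} gives
\begin{equation}
\gamma_{S1}=\gamma_\nu^{(2)}-2g_2(1,R)-\frac{2\pi^2}{3}\beta_0C_i\,.
\end{equation}
Subtracting the beam-thrust value $-2d_2+2\pi^2\beta_0C_i/3$~\cite{Berger} leaves the clustering correction
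\begin{align}
\frac{\Delta\gamma_{S1}}{64C_i}&=C_A\Bigl(c_L^A\ln R-\frac{805}{216}+\frac{11\pi^2}{72}+\frac{137}{72}\ln2+\frac{11}{12}\ln^22+\frac{3\zeta_3}{16}\Bigr)\nn\\
&\quad+T_Fn_f\Bigl(c_L^f\ln R+\frac{157}{108}-\frac{\pi^2}{18}-\frac{29}{36}\ln2-\frac13\ln^22\Bigr)+\ord{R^2}\,.
\label{eq:Dgamma}
\end{align}
Reference~\cite{GGST} obtained the nonlogarithmic terms numerically. In App.~\ref{app:check} we evaluate their defining integral analytically, without using \eq{master}, and recover \eq{Dgamma} exactly.

\subsection{Three loops}

At three loops, \eq{gamma} reads
\begin{equation}
\gamma_{S2}=\gamma_\nu^{(3)}(R)-2g_3(1,R)-\frac{2\pi^2}{3}\beta_1C_i-4\beta_0\,(s_2+k_2)\,.
\label{eq:gamma3}
\end{equation}
Here $\gamma_\nu^{(3)}$ is known from Ref.~\cite{Abreu3}, and $s_2$ from Ref.~\cite{GGST} up to the $\ord{R^2}$ jet-mass terms. The only new three-loop quantity is $g_3$, an integral over the NLO two-jet correlator. We now derive its small-$R$ behavior.

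For a linear profile, the $s$ and $t$ integrals supply a factor $\eta^2$ as the tagged jets approach each other. This removes their mutual collinear enhancement, so a logarithm of $R$ can arise only from a third parton collinear to one of them. Virtual corrections and radiation at wide angles contain no $\ln R$. Collinear splittings of independently emitted gluons cancel in the connected correlator, except in the excluded region $\Delta R<R$, whose contribution vanishes with $R$.

A parton splits into two resolved jets with probability $4a_s\ln(1/R)\,P(z)\,\df z$, where
\begin{equation}
P_g=C_A\frac{(1-z\bar z)^2}{z\bar z}+T_Fn_f(1-2z\bar z)\,,\qquad P_q=C_F\frac{1+z^2}{\bar z}\,,\qquad\bar z=1-z\,.
\end{equation}
In \eq{G} each tagged jet lies exactly at the local veto threshold. It must therefore be the harder of the two, since otherwise the other jet would fail the veto. The splitting thus lowers its $\ell$ by $\ell_z=-\ln\max(z,\bar z)$.

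Let $w_{g,q}(\eta,\omega)$ and $K_{g,q}$ be the coefficients of $C_A$ and $T_Fn_f$ in $w$ and $K$ at $R=0$. Including the virtual term and both jets, $w_j$ changes by
\begin{equation}
4a_s\ln\frac1R\int_0^1\!\df z\,P_j(z)\,\bigl[w_j(\eta,\omega+\ell_z)+w_j(\eta,\omega-\ell_z)-2w_j(\eta,\omega)\bigr]\,.
\end{equation}
Since $K_j$ is even in $U$ and $\partial_U^2K_j=w_j$, the $\omega$ integral can be done, and
\begin{align}
g_3(m,R)&=512\,C_i\ln\frac1R\int_0^1\!\df z\,\bigl[C_AP_g(z)\,T_g(\ell_z)+T_Fn_fP_q(z)\,T_q(\ell_z)\bigr]+g_3^{(0)}(m)+o(1)\,,\label{eq:g3}\\
T_j(\xi)&=\frac12\int_0^\infty\!\df\eta\,\bigl[K_j(\eta,m\eta+\xi)+K_j(\eta,m\eta-\xi)-2K_j(\eta,\xi)-2K_j(\eta,m\eta)\bigr]\,.\nn
\end{align}
For $m=1$, App.~\ref{app:three} gives
\begin{equation}
g_3(1,R)=C_i\bigl(2.26\,C_A^2+0.446\,C_AT_Fn_f+0.315\,C_FT_Fn_f\bigr)\ln\frac1R+g_3^{(0)}(1)+o(1)\,.
\label{eq:g3num}
\end{equation}

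Equations~\eqref{eq:gamma3} and \eqref{eq:g3num} determine all terms of the three-loop anomalous dimension of $\Tau_{B,C}^{\rm jet}$ that grow as $R\to0$. The constant $g_3^{(0)}(1)$ and the terms that vanish as $R\to0$ remain to be calculated.

\section{Conclusions}
\label{sec:conclusions}

We have shown that a rapidity-dependent jet veto is determined exactly by the leading-jet distribution of flat vetoes and a connected two-jet correlator. Under the standard factorization assumptions, this gives a single all-order formula for a wide class of weights at finite jet radius. Its profile-dependent ingredients are explicit at the orders needed for NNLL in general, for NNLL$'$ when $f\to e^{-|y|}$, and for N$^3$LL when \eq{slow} holds. The weight can therefore be adapted to an analysis without a new two-loop calculation.

For $\Tau_B^{\rm jet}$ and $\Tau_C^{\rm jet}$, the independent-emission terms exponentiate, and the soft anomalous dimension is tied to that of the $p_T$ veto by \eq{gamma}. The one three-loop quantity still needed for N$^3$LL is the nonlogarithmic part of $g_3(1,R)$. Its calculation, and matched numerical predictions, are left for future work.

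\appendix

\section{Two-jet kernel}
\label{app:kernel}

Consider two soft partons with differences $\eta$, $\phi$, and $\omega$ in rapidity, azimuth, and $\ln p_T$. We abbreviate
\begin{equation}
\sh=\sinh\eta\,,\qquad\ch=\cosh\eta\,,\qquad D=\ch-\cos\phi\,,\qquad E=\ch+\cosh\omega\,.
\end{equation}
Then $k_1\cdot k_2=k_{T1}k_{T2}D$ and $(k_1+k_2)^+(k_1+k_2)^-=2k_{T1}k_{T2}E$. We insert these into the double-soft currents of Ref.~\cite{CG} for two back-to-back lines. The correlated part, divided by the product of two single emissions, is $(C_A\hat w_g+T_Fn_f\hat w_q)/C_i$, with
\begin{equation}
\hat w_g=\frac{\cos\phi}{2D}+\frac1{4E}\Bigl(\ch-\frac{1+\ch^2}{D}\Bigr)+\frac{\sh^2}{8D^2E^2}\,,\qquad
\hat w_q=\frac1{4DE}-\frac{\sh^2}{4D^2E^2}\,.
\label{eq:what}
\end{equation}
Both assignments of $q$ and $\bar q$ are counted in $\hat w_q$.

For $\Delta R^2=\eta^2+\phi^2<R^2$ the partons form one jet. Then $\sigma_2$ vanishes and only $-\bar\rho^2$ remains in $\chi$. Hence
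\begin{equation}
w(\eta,\omega)=\int_{-\pi}^\pi\frac{\df\phi}{2\pi}\Bigl[\theta(\Delta R>R)\,(C_A\hat w_g+T_Fn_f\hat w_q)-\theta(\Delta R<R)\,C_i\Bigr]\,.
\end{equation}
This falls like $e^{-2\eta}$ uniformly in $\omega$, in accord with \eq{decay}.

Let $\phi_0=\sqrt{R^2-\eta^2}$ for $0<\eta<R$, and $\phi_0=0$ for $\eta>R$. The integrals $I_n=\int_{\phi_0}^\pi\df\phi/(\pi D^n)$ are
\begin{equation}
I_0=1-\frac{\phi_0}{\pi}\,,\quad
I_1=\frac{2}{\pi\,\sh}\arctan\Bigl(\tanh\frac\eta2\cot\frac{\phi_0}2\Bigr)\,,\quad
I_2=\frac1{\sh^2}\Bigl[\ch\,I_1-\frac{\sin\phi_0}{\pi(\ch-\cos\phi_0)}\Bigr]\,.
\end{equation}

For $J_n=\int_0^U\df\omega\,(U-\omega)/E^n$ we use $\sh/E=\partial_\omega\ln[\cosh\frac{\omega+\eta}2/\cosh\frac{\omega-\eta}2]$ and $J_2=-\partial_\eta J_1/\sh$. This gives
\begin{align}
J_1&=\frac\Lambda\sh\,,\qquad J_2=\frac{\ch\,\Lambda}{\sh^3}-\frac{\Lambda_\eta}{\sh^2}\,,\qquad
\Lambda_\eta\equiv\partial_\eta\Lambda=\ln\frac{\cosh U+\ch}{1+\ch}\,,\nn\\
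\Lambda&=\Phi(U+\eta)-\Phi(U-\eta)-2\Phi(\eta)\,,\nn\\
\Phi(x)&=\int_0^x\!\df x'\ln\cosh\frac{x'}2=\frac{x^2}4-x\ln2+\frac{\pi^2}{12}+{\rm Li}_2(-e^{-x})\,.
\end{align}
The complete kernel is
\begin{align}
K(\eta,U)&=C_A\Bigl\{\frac{U^2}4(\ch\,I_1-I_0)+\frac{J_1}4\bigl[\ch\,I_0-(1+\ch^2)I_1\bigr]+\frac{\sh^2}8I_2J_2\Bigr\}\nn\\
&\quad+\frac{T_Fn_f}4\bigl(I_1J_1-\sh^2I_2J_2\bigr)-C_i\,\frac{\phi_0\,U^2}{2\pi}\,.
\label{eq:K}
\end{align}

For $\phi_0=0$ the coefficients of $C_A$ and $T_Fn_f$ reduce to
\begin{align}
w_g&=\frac{\coth\eta-1}2+\frac1{4E}\Bigl(e^{-\eta}-\frac2\sh\Bigr)+\frac{\coth\eta}{8E^2}\,,&
w_q&=\frac1{4\,\sh\,E}-\frac{\coth\eta}{4E^2}\,,\label{eq:wbar}\\
K_g&=\frac{\coth\eta-1}4\,(U^2+\Lambda)-\frac{3\Lambda}{8\,\sh^2}-\frac{K_q}2\,,&
K_q&=\frac{\ch\,\Lambda_\eta}{4\,\sh^3}-\frac{\Lambda}{4\,\sh^4}\,.\label{eq:K0}
\end{align}
As a check, a sharp step of height $U\gg1$ at $R\to0$ gives $G^W=64C_ia_s^2\int\df\eta\,\eta K\simeq\frac{4\pi^2}3C_iC_A\,a_s^2U^2$. This is the known nonglobal double logarithm~\cite{DS}.

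If $\ell_j=\ln m_{Tj}$, the threshold of a clustered pair moves by $\ln(m_T/p_T)$. This shifts $\gamma_\nu^{(2)}$ by
\begin{equation}
-32C_i\int_{\Delta R<R}\frac{\df\eta\,\df\phi}{2\pi}\int\!\df\omega\,\bigl(C_A\hat w_g+T_Fn_f\hat w_q+C_i\bigr)\ln\frac{\cosh\omega+\ch}{\cosh\omega+\cos\phi}\,.
\label{eq:mT}
\end{equation}
Its $C_i^2$ part is $-8C_i^2R^4$. In $\gamma_{S1}$ this cancels the terms $4C_i^2R^4$ in $\gamma_\nu^{(2)}$~\cite{BNR} and $4C_i^2R^4$ in $-2g_2$. The independent-emission term is then exactly proportional to $R^2$, as found in Ref.~\cite{GGST}.

\section{Two-loop slope term}
\label{app:slope}

We need $\tau_j=\int_0^\infty\df\eta\,K_j(\eta,\eta)$. On the line $U=\eta$ we have $\Lambda_\eta=L_2$ and $\df\Lambda/\df\eta=L_1+L_2$, where $L_1=\ln\ch$ and $L_2=\ln[2\,\ch/(1+\ch)]$. Integrating by parts, with all integrals over $\eta>0$,
\begin{align}
\int\!\df\eta\,(\coth\eta-1)\,\eta^2&=\frac{\zeta_3}2\,,\nn\\
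\int\!\df\eta\,(\coth\eta-1)\,\Lambda&=-\int\!\df\eta\,\ln(1-e^{-2\eta})\,(L_1+L_2)=\frac{\zeta_3}8\,,\nn\\
\int\!\df\eta\,\frac\Lambda{\sh^2}&=\int\!\df\eta\,(\coth\eta-1)(L_1+L_2)=\frac{\pi^2}{12}-\ln^22\,.
\end{align}

For $K_q$ we use the primitive $\frac23(\coth\eta-1)-\ch/(3\,\sh^3)$ of $1/\sh^4$. Since $\Lambda\simeq\eta^3/4$ at small $\eta$, there is a boundary term, and
\begin{equation}
4\tau_q=-\frac1{12}+\frac23\Bigl(\frac{\pi^2}{12}-\ln^22\Bigr)+\frac13\int\!\df\eta\,\frac{\ch}{\sh^3}\,(2L_2-L_1)\,.
\end{equation}
The last integral is $-\frac12\int_1^\infty\df c/[c(1+c)^2]=\frac14-\frac12\ln2$. With \eq{K0} this gives the values in \eq{g2}.

At finite $R$ the disk $\Delta R<R$ is removed. For small $\Delta R$, with $\eta=\Delta R\cos\vartheta$ and $e^\omega=z/\bar z$,
\begin{equation}
\Delta R^2\,\hat w_g\to1-2z\bar z+2z^2\bar z^2\cos^2\vartheta\,,\qquad
\Delta R^2\,\hat w_q\to z\bar z\,(1-4z\bar z\cos^2\vartheta)\,.
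\label{eq:coll}
\end{equation}
The removed part of $\tau_j$ is $\frac18R^2\langle\cos^2\vartheta\,\Delta R^2\hat w_j\rangle_\vartheta$ at $z=\frac12$, up to $\ord{R^4}$. This equals $19R^2/512$ for gluons and $R^2/256$ for quarks. The last term of \eq{K} integrates to $-C_iR^4/32$.

For the profile $u=t_0+|y|$, measure $t$ from $t_0$. Compared with a linear profile, pairs with $y>t>0$ and $y'<-|s|$ are missing from \eq{G}. At fixed $\omega<\eta$ they fill an area $\int_0^\infty\df t\,\max(0,\eta-t-|t-\omega|)=(\eta-\omega)(\eta+3\omega)/4$. Adding the mirror image gives
\begin{equation}
k_2=-32C_i\int_0^\infty\!\df\eta\int_0^\eta\!\df\omega\,(\eta-\omega)(\eta+3\omega)\,w(\eta,\omega)\,,
\label{eq:k2}
\end{equation}
which is finite as $R\to0$.

\section{Direct calculation of the two-loop clustering term}
\label{app:check}

The correlated part of $\Delta\gamma_{S1}$ follows from the measurement function in Eq.~(2.17) of Ref.~\cite{GGST}. With $\xi=\omega-\eta=\ln(k_1^+/k_2^+)=\ln(z/\bar z)$, it is
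\begin{equation}
\Delta\gamma_{S1}=64C_i\int_0^1\frac{\df z}{z\bar z}\,\ell_z\,(C_AN_g+T_Fn_fN_q)\,,\qquad
N_j=\int_{\Delta R>R}\frac{\df\eta\,\df\phi}{2\pi}\,\hat w_j\Big|_{\omega=\eta+\xi}\,.
\end{equation}

We first replace the cut $\Delta R>R$ by $|\eta|>\delta$ with small $\delta$, so that \eq{wbar} applies. Let $v=\sinh^2(\xi/2)$, and let angle brackets denote the average over $\omega=\eta\pm\xi$. Then
\begin{equation}
\Bigl\langle\frac1E\Bigr\rangle=\frac{\ch}{2(\ch^2+v)}\,,\qquad
\Bigl\langle\frac1{E^2}\Bigr\rangle=\frac{(1+2v)\,\ch^2-v}{4(1+v)(\ch^2+v)^2}\,.
\end{equation}
With $L_\delta=\ln[(1+v)/\delta^2]$, the integrals over $\eta>\delta$ are
\begin{align}
\int\frac{\df\eta}\sh\Bigl\langle\frac1E\Bigr\rangle&=\frac{L_\delta}{4(1+v)}\,,\qquad
\int\!\df\eta\,\coth\eta\,\Bigl\langle\frac1{E^2}\Bigr\rangle=\frac{L_\delta+2v}{8(1+v)^2}\,,\nn\\
\int\!\df\eta\,e^{-\eta}\Bigl\langle\frac1E\Bigr\rangle&=\frac12\ln\Bigl(2\cosh\frac\xi2\Bigr)-\frac\xi4\tanh\frac\xi2\,.
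\label{eq:etaints}
\end{align}

Restoring the original cut adds the $\vartheta$ average of \eq{coll} times $\ln[\delta/(R|\cos\vartheta|)]$. Writing $p=z\bar z=1/[4(1+v)]$, we find, up to $\ord{R^2}$,
\begin{align}
N_g&=-(1-p)^2\ln R+\Bigl(p-\frac{p^2}2\Bigr)\ln p+\frac p4-\frac{3p^2}2-\frac{z\ln z+\bar z\ln\bar z}4\,,\nn\\
N_q&=-p(1-2p)\Bigl(\ln R+\frac12\ln p\Bigr)-\frac p2+3p^2\,.
\end{align}
The remaining integrals over $0<z<1$ are
\begin{align}
\int\!\ell_z&=1-\ln2\,,&\int\!\ell_z\,p&=\frac{13}{72}-\frac{\ln2}6\,,\nn\\
\int\!\frac{\ell_z}p&=\frac{\pi^2}6\,,&\int\!\ell_z\Bigl(\frac{\ln z}{\bar z}+\frac{\ln\bar z}z\Bigr)&=-\frac{3\zeta_3}4\,,\nn\\
\int\!\ell_z\ln p&=\frac{\pi^2}6-4+2\ln2+\ln^22\,,&
\int\!\ell_z\,p\ln p&=\frac{\pi^2}{36}-\frac{127}{216}+\frac{7\ln2}{36}+\frac{\ln^22}6\,.
\end{align}
They reproduce \eq{Dgamma} term by term.

\section{Three-loop logarithm}
\label{app:three}

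For $m=1$, \eq{g3} gives $T_j(0)=T_j'(0)=0$ and $T_j''(\xi)=\int_0^\infty\df\eta\,[\langle w_j\rangle-w_j(\eta,\xi)]$. We subtract from \eq{etaints} the same integrals at fixed $\omega=\xi$, where $E=\ch+1+2v$. These are integrals of rational functions of $\ch$ or $e^{-\eta}$. The result is
\begin{align}
T_g''&=\frac{A_1}4-\frac{A_2}2+\frac{A_3}8\,,\qquad T_q''=\frac{A_2-A_3}4\,,\nn\\
A_1&=\xi\coth\xi-\frac\xi4\tanh\frac\xi2-\frac32\ln\Bigl(2\cosh\frac\xi2\Bigr)\,,\qquad
A_2=\frac{\ln(1+v)}{4v}-\frac{\ln2}{2(1+v)}\,,\nn\\
A_3&=\frac18\biggl[\frac{1+2v-2\ln2}{(1+v)^2}+\frac1{v(1+v)}-\frac{\ln(1+v)}{v^2}\biggr]\,.
\end{align}
These functions are analytic for $|\xi|<\pi$, and we need only $\xi=\ell_z\le\ln2$. Their Taylor series give
\begin{align}
T_g&=0.012254\,\xi^2-0.000754\,\xi^4+0.000009\,\xi^6+\dots\,,\nn\\
T_q&=0.001777\,\xi^2-0.001085\,\xi^4+0.000211\,\xi^6+\dots\,.
\end{align}
The required moments are
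\begin{equation}
\begin{array}{c|ccc}
&n=2&n=4&n=6\\\hline
\int\df z\,\ell_z^n\,(1-p)^2/p&0.36504&0.08699&0.02797\\
\int\df z\,\ell_z^n\,(1-2p)&0.07222&0.01869&0.00612\\
\int\df z\,\ell_z^n\,(1+z^2)/\bar z&0.40115&0.09633&0.03103
\end{array}
\end{equation}
Inserting them into \eq{g3} gives \eq{g3num}.

\end{document}
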